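\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sO}{\mathscr{O}}
\DeclareMathOperator{\Image}{Image}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Deformations along subsheaves, by power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Consider a holomorphic map $f : Y \to X$ of complex manifolds with $Y$
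  compact, an involutive subsheaf $\sF \subseteq T_X$, and its image $\sF_Y$
  in $f^*T_X$. By a theorem of Kebekus, Kousidis and Lohmann, vanishing of
  $H^1(Y, \sF_Y)$ implies that every section of $\sF_Y$ is the initial
  velocity of a deformation of $f$ along $\sF$. We give a short,
  self-contained proof, which constructs the deformation as a convergent power
  series. It needs no jet bundles, Frobenius theorem, Douady space or Artin
  approximation, and $\sF$ need not be coherent. An example shows that the
  words ``along $\sF$'' must be understood locally on $Y$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

\subsection{Introduction}

Let $f : Y \to X$ be a holomorphic map from a compact complex manifold to a
complex manifold. If $H^1(Y, f^*T_X)$ vanishes, then every section of $f^*T_X$
is tangent to a one-parameter family of maps $Y \to X$, by work of Horikawa
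\cite{Hor73}. Kebekus, Kousidis and Lohmann \cite[Thm.~1.5]{KKL10} found a
version of this criterion in which the map may move only in the directions of
a given Lie-closed subsheaf $\sF \subseteq T_X$. It covers deformations along
foliations, logarithmic deformations, and deformations that fix a point.

Their proof enlarges $X$ twice, and then builds a formal deformation using a
formula for the difference between the jets of two flows. Next, it stratifies
$X$ and proves a Frobenius theorem on the strata, in order to cut out a
subspace of the Douady space $\operatorname{Hom}(Y,X)$. Artin's approximation
theorem \cite{Art68}, applied to this subspace, gives the actual deformation.

We take a more direct route. On the members $U_i$ of a finite cover of $Y$, we
solve the ordinary differential equations
$$
\dot F_i = D_i(F_i)\, \dot u_i, \qquad F_i|_{t=0} = f,
$$
where the columns of the matrix $D_i$ are vector fields in $\sF$, and where
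$u_i(t,y)$ is a vector of functions that we are free to choose. Every solution
moves along $\sF$, so no parameter space is needed to enforce this. We choose
the $u_i$, one power of $t$ at a time, so that the $F_i$ glue. The product
rule shows that the obstructions lie in the right sheaf, and a geometric
series gives convergence.

\subsection{Main result}

We first fix the terminology.

\begin{notation}
  Let $\sF \subseteq T_X$ be a subsheaf of $\sO_X$-modules. For a holomorphic
  map $g : Z \to X$, set
  $$
  \sF_g := \Image \bigl( g^*\sF \to g^*T_X \bigr).
  $$
  As in \cite{KKL10}, we write $\sF_Y$ for $\sF_f$. A dot denotes the
  derivative with respect to $t$.
\end{notation}

\begin{defn}\label{def:along}
  A \emph{deformation} of $f$ is a holomorphic map $F : \Delta \times Y \to X$
  with $F_0 = f$, where $\Delta \subset \C$ is a disk around $0$ and $F_t :=
  F(t, \cdot)$. Its \emph{velocity} at time $t$ is $\sigma_{F,t} := \dot
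  F(t,\cdot) \in H^0(Y, F_t^*T_X)$. The deformation is \emph{along $\sF$} if
  $\dot F$ is a section of $\sF_F \subseteq F^*T_X$.
\end{defn}

\begin{thm}[Deformation along an involutive subsheaf]\label{thm:main}
  Let $f : Y \to X$ be a holomorphic map of complex manifolds, with $Y$
  compact. Let $\sF \subseteq T_X$ be any subsheaf of $\sO_X$-modules with
  $[\sF, \sF] \subseteq \sF$, and assume that $H^1(Y, \sF_Y) = 0$. Then for
  every $\sigma \in H^0(Y, \sF_Y)$ there is a deformation $F$ of $f$ along
  $\sF$ with $\sigma_{F,0} = \sigma$. In particular,
  \begin{equation}\label{eq:local}
    \sigma_{F,t} \in H^0 \bigl( Y,\, \Image( F_t^*\sF \to F_t^*T_X ) \bigr)
    \quad \text{for all } t \in \Delta.
  \end{equation}
\end{thm}

\begin{rem}[A correction to the printed statement]\label{rem:printed}
  In \cite[Thm.~1.5]{KKL10}, the conclusion is printed with $H^0$ and $\Image$
  in the opposite order,
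  \begin{equation}\label{eq:global}
    \sigma_{F,t} \in \Image \bigl( H^0(Y, F_t^*\sF) \to H^0(Y, F_t^*T_X) \bigr)
    \quad \text{for all } t \in \Delta.
  \end{equation}
  Taken literally, this is false, even if $\sigma$ is assumed to lift to
  $H^0(Y, f^*\sF)$; see Example~\ref{ex:counter}. The form \eqref{eq:local}
  matches the hypothesis on $\sigma$. It also matches the argument in
  \cite[Cor.~5.6]{KKL10}, which checks on each stratum that the velocity lies
  in the image sheaf. Proposition~\ref{prop:global} recovers \eqref{eq:global}
  when $\sF$ is coherent and $f^*\sF \to f^*T_X$ is injective outside a finite
  set.
\end{rem}

\subsection{Earlier work}

The idea of moving $f$ locally by time-dependent vector fields in $\sF$, and
of using Lie brackets to locate the obstructions, is due to \cite{KKL10}. Our
Lemma~\ref{lem:bracket} takes the place of the difference formula
\cite[Thm.~4.3]{KKL10}, and the operator in its proof is a pull-back of Bott's
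partial connection \cite{Bot72}. J\"order and Kebekus \cite{JK12} extend the
existence of deformations to Lie-closed sheaves of vector spaces, a case not
treated here. They also use the difference formula, and they need a subspace
of the Douady space as input to keep the deformation along $\sF$.

Convergence by bounded \v{C}ech cochains and majorants is Kodaira's method
\cite{Kod62}, used for maps in \cite{Hor73}, and recently for invariant
submanifolds of foliations in \cite{Kim26}. Lemma~\ref{lem:division} and
Corollary~\ref{cor:closed} are classical and go back to Cartan \cite{Car44}.
We include a proof, by the division method of Grauert and Hironaka,
cf.~\cite{Gra72, BM87}. The contribution of this paper is the observation that
Kodaira's method applies to the pairs $(F_i, u_i)$, however singular $\sF$ is,
and that this proves Theorem~\ref{thm:main} in one pass.

\subsection{Outline of the paper}

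Section~\ref{sec:formal} contains the only computation with Lie brackets.
Section~\ref{sec:division} recalls division with bounds.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.
Section~\ref{sec:global} justifies Remark~\ref{rem:printed} and is not used in
the proof.

\section{Formal deformations along a subsheaf}
\label{sec:formal}

Fix $y \in Y$ and coordinates on $X$ near $f(y)$, so that maps and vector
fields become $\C^n$-valued functions. Set $A := \sO_{Y,y}[[t]]$. A
\emph{formal deformation at $y$} is an element $G \in A^n$ with constant term
$f$. For $h \in \sO_{X,f(y)}$, Taylor expansion defines $h(G) \in A$.

Let $\sF_G \subseteq A^n$ be the $A$-module spanned by the vectors $\xi(G)$
with $\xi \in \sF_{f(y)}$. Setting $t = 0$ maps $\sF_G$ to the stalk
$(\sF_Y)_y$. We say that $G$ is \emph{along $\sF$} if $\dot G \in \sF_G$. By
the chain rule, this does not depend on the coordinates.

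\begin{lem}\label{lem:bracket}
  Assume that $[\sF, \sF] \subseteq \sF$. Let $G$ and $H$ be formal
  deformations at $y$, both along $\sF$. If $G - H = c\, t^m + O(t^{m+1})$
  with $m \geq 1$, then $c \in (\sF_Y)_y$.
\end{lem}

\begin{proof}
  Write $\dot G = \sum a_k\, \xi_k(G)$ and $\dot H = \sum b_l\, \eta_l(H)$,
  with $a_k, b_l \in A$ and $\xi_k, \eta_l \in \sF_{f(y)}$. Let $\xi_k'$ be
  the Jacobian matrix of $\xi_k$, and define
  $$
  \nabla : A^n \to A^n, \qquad \nabla v := \dot v - \sum a_k\, \xi_k'(G)\, v.
  $$
  For $a \in A$, $v \in A^n$ and $\eta \in \sF_{f(y)}$, the product and chain
  rules give
  $$
  \nabla (a v) = \dot a\, v + a\, \nabla v \quad \text{and} \quad
  \nabla \bigl( \eta(G) \bigr) = \sum a_k\, [\xi_k, \eta](G).
  $$
  Hence $\nabla$ preserves $\sF_G$. Now consider $v := \dot G - \sum b_l\,
  \eta_l(G) \in \sF_G$. Since $\eta_l(G) \equiv \eta_l(H)$ modulo $t^m$, we
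  have
  $$
  v = \dot G - \dot H + O(t^m) = m\, c\, t^{m-1} + O(t^m).
  $$
  It follows that $\nabla^{m-1} v = m!\, c + O(t)$. This element lies in
  $\sF_G$, and setting $t = 0$ gives the claim.
\end{proof}

\section{Division with bounds}
\label{sec:division}

We use the maximum norm on $\C^n$ and the associated operator norms. The
symbol $\|\cdot\|$ denotes the supremum norm, and the maximum of these norms
for a finite family of functions. Let $B(U)$ be the Banach space of bounded
holomorphic functions on $U$, and let $\sO_0$ be the ring of holomorphic germs
at $0 \in \C^d$.

\begin{lem}[Cartan]\label{lem:division}
  Let $M$ be an $n \times r$ matrix of holomorphic functions near $0 \in
  \C^d$, and set $N := M \sO_0^r$. There are arbitrarily small polydisks $U$
  centered at $0$ with the following property. Every $b \in B(U)^n$ whose germ
  at $0$ lies in $N$ can be written as $b = Mu$, with $u \in B(U)^r$ and
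  $\|u\| \leq C_U \|b\|$, where $C_U$ does not depend on $b$.
\end{lem}

\begin{proof}
  Choose positive reals $\lambda_1, \ldots, \lambda_d, \mu_1, \ldots, \mu_n$
  that are linearly independent over $\mathbb Q$, and give the monomial $z^\nu
  e_j$ the weight $\lambda \cdot \nu + \mu_j$. Every non-zero germ then
  contains a unique monomial of least weight, its initial monomial. By
  Hilbert's basis theorem, there are $v_1, \ldots, v_s \in N$, with initial
  monomials $m_1, \ldots, m_s$, such that the initial monomial of any non-zero
  element of $N$ is a multiple of some $m_k$. Let $w_k$ be the weight of
  $m_k$, normalize $v_k$ so that $m_k$ has coefficient one, and write $v_k = M
  h_k$.

  On the unit polydisk $P$, the operators $b \mapsto (b - b|_{z_l = 0})/z_l$
  are bounded, by the Schwarz lemma. Composing them, we extract from $b \in
  B(P)^n$ the terms divisible by $m_1$, then the remaining terms divisible by
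  $m_2$, and so on. This gives bounded linear operators $Q_k$ and $R$ with
  $$
  b = \sum Q_k(b)\, m_k + R(b),
  $$
  where no monomial of $R(b)$ is a multiple of any $m_k$.

  Set $U := \{ |z_l| < \varepsilon^{\lambda_l} \text{ for all } l \}$. The
  rescaling $S_\varepsilon$ that multiplies each monomial of weight $w$ by
  $\varepsilon^w$ is an isomorphism $B(U)^n \to B(P)^n$. As $\varepsilon \to
  0$, the functions $\varepsilon^{-w_k} S_\varepsilon v_k$ tend to $m_k$ in
  $B(P)^n$. For small $\varepsilon$, the operator
  $$
  b \mapsto \sum Q_k(b)\, \varepsilon^{-w_k} S_\varepsilon v_k + R(b)
  $$
  on $B(P)^n$ is thus close to the identity, and hence invertible. Scaling
  back, we can write every $b \in B(U)^n$ as $b = \sum q_k v_k + b'$, where
  $\|q_k\| \leq \mathrm{const} \cdot \|b\|$ and no monomial of $b'$ is a
  multiple of any $m_k$. If the germ of $b$ lies in $N$, then so does that of
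  $b'$, and the choice of the $m_k$ forces $b' = 0$. For small $\varepsilon$
  the $h_k$ are bounded on $U$, so we can take $u := \sum q_k h_k$.
\end{proof}

\begin{cor}\label{cor:closed}
  Let $N \subseteq \sO_0^n$ be a submodule. If holomorphic functions $b_\nu$
  with germs in $N$ converge to $b$ uniformly on a neighborhood of $0$, then
  the germ of $b$ lies in $N$.
\end{cor}

\begin{proof}
  Since $\sO_0$ is Noetherian, $N = M\sO_0^r$ for some matrix $M$. On a small
  polydisk, write $b_\nu = M u_\nu$ with $(u_\nu)$ bounded, and apply Montel's
  theorem.
\end{proof}

\section{Proof of Theorem~\ref*{thm:main}}
\label{sec:proof}

\subsection{Setup of notation}

Treating the finitely many components of $Y$ separately, we may assume that
$Y$ and $X$ are connected. Set $n := \dim X$.

Let $y \in Y$. The stalk $\sF_{f(y)}$ is finitely generated, since
$\sO_{X,f(y)}$ is Noetherian. Represent a set of generators by sections of
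$\sF$ on a chart $V$ around $f(y)$, and make these the columns of a matrix
$D$. The columns of $D(f)$ generate $(\sF_Y)_y$. Applied to $D(f)$,
Lemma~\ref{lem:division} gives a coordinate polydisk $U \Subset f^{-1}(V)$
centered at $y$. Finitely many of these polydisks cover $Y$. We denote the
resulting data by $U_i$, $V_i$, $D_i$, and set $U_{ij} := U_i \cap U_j$.

Let $f_i$ be the map $f$ written in the chart $V_i$, and let $g_{ij}$ be the
change of coordinates from $V_j$ to $V_i$. Sections of $f^*T_X$ over $U_i$ or
$U_{ij}$ are written and measured in the chart $V_i$. The matrix $J_{ij} :=
g_{ij}'(f_j)$ converts them from the chart $V_j$ to the chart $V_i$. By
construction,
\begin{equation}\label{eq:lift}
  \{ \text{bounded sections of } \sF_Y \text{ over } U_i \} =
  \{ D_i(f_i)\, u \mid u \text{ bounded and holomorphic on } U_i \}.
\end{equation}

We have $f(U_i) \Subset V_i$ and $f(U_{ij}) \Subset V_i \cap V_j$. Cauchy's
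estimates therefore give a constant $K \geq 1$ with $\|D_i(f_i)\| \leq K$ and
with the following property. For $k \geq 1$, the term of degree $k$ in the
Taylor series of $D_i$ at any point of $f_i(U_i)$, or of $g_{ij}$ at any point
of $f_j(U_{ij})$, is given by a $k$-linear map of norm at most $K^k$. In
particular, $\|J_{ij}\| \leq K$.

\subsection{Step 1: The linear problem}

The vanishing of $H^1(Y, \sF_Y)$ enters only through the next lemma.

\begin{lem}\label{lem:linear}
  There is a constant $C$ such that every bounded \v{C}ech cocycle $c =
  (c_{ij})$ of $\sF_Y$ on the cover $(U_i)$ can be written as
  \begin{equation}\label{eq:cobound}
    c_{ij} = J_{ij}\, D_j(f_j)\, u_j - D_i(f_i)\, u_i,
  \end{equation}
  with $u_i$ holomorphic on $U_i$ and $\|u_i\| \leq C \|c\|$.
\end{lem}

\begin{proof}
  The bounded cocycles of $\sF_Y$ form a Banach space, by
  Corollary~\ref{cor:closed}. The right side of \eqref{eq:cobound} defines a
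  bounded linear map from the space of bounded families $(u_i)$ to this space.
  By the open mapping theorem, it is enough to show that this map is onto.

  The first \v{C}ech cohomology of any open cover injects into sheaf
  cohomology. Hence $c_{ij} = J_{ij} b_j - b_i$ for some sections $b_i \in
  H^0(U_i, \sF_Y)$. Choose compact sets $W_j \subset U_j$ that still cover
  $Y$. On each $U_i \cap W_j$, the function $b_i = J_{ij} b_j - c_{ij}$ is
  bounded. So $b_i$ is bounded on $U_i$, and \eqref{eq:lift} applies.
\end{proof}

\subsection{Step 2: The formal solution}

We construct power series
$$
F_i = f_i + \sum_{m \geq 1} F_{i,m}\, t^m \quad \text{and} \quad
u_i = \sum_{m \geq 1} u_{i,m}\, t^m,
$$
whose coefficients are bounded and holomorphic on $U_i$, such that
\begin{equation}\label{eq:system}
  \dot F_i = D_i(F_i)\, \dot u_i \ \text{ on } U_i
  \quad \text{and} \quad
  F_i = g_{ij}(F_j) \ \text{ on } U_{ij}.
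\end{equation}
Write $[\,\cdot\,]_m$ for the coefficient of $t^m$. Comparing coefficients, we
see that \eqref{eq:system} is equivalent to the following equations, for all
$m \geq 1$:
\begin{align}
  F_{i,m} &= D_i(f_i)\, u_{i,m} + p_{i,m}, &
  p_{i,m} &:= \sum_{l=1}^{m-1} \frac{l}{m}\, \bigl[ D_i(F_i) \bigr]_{m-l}\, u_{i,l},
  \label{eq:ode} \\
  F_{i,m} &= J_{ij}\, F_{j,m} + q_{ij,m}, &
  q_{ij,m} &:= \bigl[ g_{ij}(F_j) - J_{ij} F_j \bigr]_m.
  \label{eq:glue}
\end{align}
The terms $p_{i,m}$ and $q_{ij,m}$ involve only coefficients of order less
than $m$, and they are bounded if those coefficients are. For $m = 1$ they
vanish. We take $F_{i,1} := \sigma|_{U_i}$, and obtain $u_{i,1}$ from
\eqref{eq:lift}.

Let $m \geq 2$, and assume that both equations are solved in all orders below
$m$. Let $G_i$ be the formal solution of the differential equation in
\eqref{eq:system}, with constant term $f_i$ and with $u_i$ replaced by the
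polynomial $\sum_{l<m} u_{i,l} t^l$. The recursion \eqref{eq:ode} defines
$G_i$ and shows that
$$
G_i = f_i + \sum_{l<m} F_{i,l}\, t^l + p_{i,m}\, t^m + O(t^{m+1}).
$$
Since \eqref{eq:glue} holds in orders below $m$, we obtain
\begin{equation}\label{eq:cocycle}
  G_i - g_{ij}(G_j) = c_{ij}\, t^m + O(t^{m+1}), \quad \text{where} \quad
  c_{ij} := p_{i,m} - J_{ij}\, p_{j,m} - q_{ij,m}.
\end{equation}
Substituting $G_j = g_{jk}(G_k) + c_{jk} t^m + O(t^{m+1})$ into
\eqref{eq:cocycle} gives $c_{ik} = c_{ij} + J_{ij} c_{jk}$. Thus $(c_{ij})$ is
a bounded cocycle of $f^*T_X$. Both $G_i$ and $g_{ij}(G_j)$ are along $\sF$ at
every point of $U_{ij}$, so this cocycle takes values in $\sF_Y$, by
Lemma~\ref{lem:bracket}.

Now let $(u_{i,m})$ be a solution of \eqref{eq:cobound} as given by
Lemma~\ref{lem:linear}, and define $F_{i,m}$ by \eqref{eq:ode}. Then
$$
F_{i,m} - J_{ij} F_{j,m} - q_{ij,m} =
D_i(f_i)\, u_{i,m} - J_{ij} D_j(f_j)\, u_{j,m} + c_{ij} = 0.
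$$
This is \eqref{eq:glue}, and the induction is complete.

\subsection{Step 3: Convergence, end of proof}

Let $\alpha_m$ be the largest of the norms $\|F_{i,m}\|$ and $\|u_{i,m}\|$,
taken over all $i$. Set
$$
\alpha := \sum_{m \geq 1} \alpha_m t^m, \qquad
\Phi(s) := \sum_{k \geq 2} (Ks)^k, \qquad
\beta_m := \bigl[ \Phi(\alpha) \bigr]_m.
$$
Note that $\beta_m$ depends only on $\alpha_1, \ldots, \alpha_{m-1}$. By the
choice of $K$, and because $l/m \leq 1 \leq K$,
$$
\|p_{i,m}\| \leq \Bigl[ \alpha \sum_{k \geq 1} (K\alpha)^k \Bigr]_m \leq \beta_m
\quad \text{and} \quad \|q_{ij,m}\| \leq \beta_m.
$$
For $m \geq 2$, the cocycle \eqref{eq:cocycle} thus has norm at most
$3K\beta_m$, so that $\|u_{i,m}\| \leq 3CK\beta_m$. Together with
\eqref{eq:ode}, this gives
$$
\alpha_m \leq L \beta_m \quad \text{for all } m \geq 2,
\quad \text{where } L := 3CK^2 + 1.
$$
Since $\Phi$ vanishes to second order at $0$, there is a number $0 <
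\varepsilon < 1/K$ with $L\Phi(\varepsilon) \leq \varepsilon/2$. Choose $\rho >
0$ with $\alpha_1 \rho \leq \varepsilon/2$, and set $s_m := \sum_{l \leq m}
\alpha_l \rho^l$. Then $s_1 \leq \varepsilon$, and $s_{m-1} \leq \varepsilon$
implies
$$
s_m \leq \alpha_1 \rho + L \sum_{l=2}^m \beta_l \rho^l
\leq \alpha_1 \rho + L\, \Phi(s_{m-1}) \leq \varepsilon.
$$
Hence $\sum \alpha_m \rho^m \leq \varepsilon$. The series $F_i$ and $u_i$
therefore converge uniformly on $\{ |t| < \rho \} \times U_i$, and $|F_i -
f_i| \leq \varepsilon |t| / \rho$ there.

If $\Delta$ is a sufficiently small disk, it follows that $F_i$ maps $\Delta
\times U_i$ to $V_i$, and maps $\Delta \times U_{ij}$ to $V_i \cap V_j$. The
equations \eqref{eq:system} are then identities of holomorphic functions. The
second says that the $F_i$ glue to a deformation $F : \Delta \times Y \to X$
of $f$. The first says that $F$ is along $\sF$. Finally, $\sigma_{F,0} =
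\sigma$ by the choice of $F_{i,1}$. This proves Theorem~\ref{thm:main}. \qed

\section{Global lifts of the velocity}
\label{sec:global}

It remains to compare \eqref{eq:local} with \eqref{eq:global}. The latter
cannot be achieved in general.

\begin{example}\label{ex:counter}
  Take two copies of $\C \times \C \times \bP^1$, with coordinates $(z,s,v)$
  and $(\tilde z, \tilde s, \tilde v)$, and glue them over $z \neq 0$ by
  $$
  \tilde z = 1/z, \qquad \tilde s = s, \qquad \tilde v = z^2 v + s^2 z.
  $$
  The result is a $\bP^1$-bundle $X$ over $\bP^1 \times \C$. On the overlap,
  $$
  \partial_s = \partial_{\tilde s} + 2sz\, \partial_{\tilde v}
  \quad \text{and} \quad \partial_v = z^2\, \partial_{\tilde v}.
  $$
  The pairs $\partial_s, \partial_v$ and $\partial_{\tilde s},
  \partial_{\tilde v}$ are thus frames of a locally free, Lie-closed subsheaf
  $\sF \subset T_X$. Let $Y := \bP^1$ and $f(z) := (z, 0, \infty)$. As a
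  vector field, $\partial_v$ vanishes where $v = \infty$. Hence $\sF_Y \cong
  \sO_{\bP^1}$ is generated by $\sigma := \partial_s$, and $H^1(Y, \sF_Y) =
  0$. Since $s = 0$ on $f(Y)$, the section $\sigma$ even lifts to $H^0(Y,
  f^*\sF)$.

  Suppose that a deformation $F$ with $\sigma_{F,0} = \sigma$ satisfies
  \eqref{eq:global}. The sheaf $\sF$ is tangent to the fibers of $z$, so $z
  \circ F_t$ is the identity. The function $s \circ F_t$ is a constant
  $\gamma(t)$, with $\dot\gamma(0) = 1$. A lift of $\sigma_{F,t}$ to $H^0(Y,
  F_t^*\sF)$ has the form
  $$
  \dot\gamma\, \partial_s + a(z)\, \partial_v =
  \dot\gamma\, \partial_{\tilde s} +
  \bigl( 2\gamma\dot\gamma\, z + z^2 a(z) \bigr)\, \partial_{\tilde v},
  $$
  where $a$ is entire. The last coefficient is entire and bounded at infinity,
  hence constant. This forces $\gamma \dot\gamma = 0$ for all $t$,
  contradicting $\dot\gamma(0) = 1$. By contrast, the deformation $F_t(z) =
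  (z, t, \infty)$ is along $\sF$ in the sense of Definition~\ref{def:along}.
\end{example}

\begin{prop}\label{prop:global}
  In the setting of Theorem~\ref{thm:main}, assume that $\sF$ is coherent and
  that the kernel of $f^*\sF \to f^*T_X$ has finite support. Then $F$
  satisfies \eqref{eq:global}, after shrinking $\Delta$.
\end{prop}

\begin{proof}
  Let $\sK$ be the kernel of $F^*\sF \to \sF_F$. The sheaf $\sF_F \subseteq
  F^*T_X$ has no $t$-torsion, so $\sK / t\sK$ injects into the kernel of
  $f^*\sF \to f^*T_X$. By Nakayama's lemma, the support of $\sK$ meets $\{0\}
  \times Y$ in a finite set. After shrinking $\Delta$, this support is finite
  over $\Delta$, and hence Stein. Cartan's Theorem~B gives $H^1(\Delta \times
  Y, \sK) = 0$. So $\dot F$ lifts to a global section of $F^*\sF$, which we
  restrict to $\{t\} \times Y$.
\end{proof}

For coherent $\sF$, the proposition applies whenever $\sF$ is a subbundle of
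$T_X$ near $f(Y)$. If $Y$ is a connected curve, it suffices that $\sF$ is a
subbundle near one point of $f(Y)$.

\end{document}
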